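\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\fV}{{\mathfrak{V}}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Higher Rank Wavelets, One Dilation at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Olphert and Power that a
biscaled multiresolution analysis determines a finite wavelet set.
The wavelet space for the first dilation is refinable for the second,
so the theorem follows by using an elementary one-dilation lemma twice.
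The argument extends to every rank. We also give brief proofs of their
results on compactly supported and Meyer type scaling functions.
\end{abstract}

\maketitle

\section{Introduction}

A multiresolution analysis in the sense of Mallat \cite{Mal} is a chain
of subspaces of $L^2(\bR^d)$ obtained from one subspace by the powers of
one dilation. Olphert and Power \cite{OP} replaced the chain by a lattice
\[
V_{i,j}=D_A^iD_B^jV_{0,0},\qquad (i,j)\in\bZ^2,
\]
associated with two commuting matrices, such as $A=\diag(2,1)$ and
$B=\diag(1,2)$. They called this a biscaled multiresolution analysis, or
BMRA. Their principal construction \cite[Theorem 3.4]{OP} produces from
any BMRA a wavelet set, that is, finitely many functions whose integer
translates and their bidilates form an orthonormal basis. (We follow the
numbering of the arXiv version of \cite{OP}.)

The proof in \cite{OP} takes place in the frequency domain. It develops
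an orthonormality criterion in terms of filter matrices, and then
assembles a filter bank from three Gram--Schmidt completions, for $A$,
$B$ and $AB$. In Theorem \ref{t:main} we obtain the same wavelet space
from the observation that
\[
X=V_{1,0}\ominus V_{0,0}\quad\text{satisfies}\quad X\subseteq D_BX .
\]
Thus the wavelets for $A$ serve as scaling functions for $B$, and the
biscaled wavelets are just \emph{their} wavelets. A single lemma about a
single dilation, used twice, gives the number of wavelets, their
orthogonality across scales, and their completeness. No filter matrices
or filter banks are needed, nor the Fourier transform on $\bR^d$, and an
explicit reflection replaces the Gram--Schmidt process. The simplifying
assumptions of \cite{OP}, that the matrices are symmetric and that their
digits tile a parallelepiped, are also unnecessary. Repeating the step
gives wavelets in every rank, a case not pursued in \cite{OP}.

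The tools are classical. Lemma \ref{l:cancel} is a form of Robertson's
theorem on wandering subspaces \cite{Rob}, whose relevance to wavelets
was noticed by Goodman, Lee and Tang \cite{GLT}; see also \cite{BCMO},
\cite{LTW}. Householder reflections are a familiar means of matrix
extension \cite{JS}, \cite{LLS}. The estimate in Lemma \ref{l:one} is a
variant of the usual argument for trivial intersection
\cite[Section 5.3]{Dau}. Treating commuting operators in succession is
the idea behind the Wold decomposition for doubly commuting isometries,
due to S\l oci\'nski \cite{Slo}; see also Sarkar \cite{Sar}. Our
contribution is to reduce the biscaled construction to these tools.

The proof of the main theorem consists of Lemmas \ref{l:cancel} and
\ref{l:one} and the paragraph following Theorem \ref{t:main}. It quotes
none of the works above. Sections 4 and 5 are supplements, in which we
shorten the proofs of the two other main results of \cite{OP}.

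\section{Higher Rank Multiresolution Analysis}

In this section we define BMRAs and prove the two lemmas that we need.

\subsection{Preliminaries}
For $k\in\bZ^d$ and an invertible matrix $T$ define unitary operators on
$L^2(\bR^d)$ by
\[
(\tau_kf)(x)=f(x-k),\qquad (D_Tf)(x)=|\det T|^{1/2}f(Tx).
\]
A \emph{translation basis of size $n$} for a closed subspace $X$ is a
list $f_1,\dots,f_n$ such that the functions $\tau_kf_j$, for $k\in\bZ^d$
and $1\le j\le n$, form an orthonormal basis of $X$.

Call an integer matrix $T$ \emph{admissible} if $|\det T|\ge2$ and the
matrices $T^{-m}$, $m\ge0$, form a bounded set. A \emph{commuting
dilation pair} is a pair $(A,B)$ of commuting admissible matrices. This
includes the pairs $A=A'\oplus I$, $B=I\oplus B'$ of \cite{OP}, in which
$A'$ and $B'$ are integer matrices with all eigenvalues of modulus
greater than one.

\subsection{Biscaled Multiresolution Analysis}
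Fix a commuting dilation pair $(A,B)$. Given a closed subspace $V_{0,0}$,
let $V_{i,j}=D_A^iD_B^jV_{0,0}$, let $P_{i,j}$ be the orthogonal
projection onto $V_{i,j}$, and let $\fV=\{V_{i,j}\}$.

\begin{defn}\label{d:bmra}
The pair $(\phi,\fV)$ is a \emph{BMRA}, with \emph{scaling function}
$\phi$, if

(i) the single function $\phi$ is a translation basis for $V_{0,0}$,

(ii) the union of the spaces $V_{i,j}$ is dense in $L^2(\bR^d)$,

(iii) $P_{i,j}P_{k,l}=P_{\min(i,k),\min(j,l)}$ for all $i,j,k,l$.
\end{defn}

Condition (iii) says that $\fV$ is a \emph{commuting lattice} in the
terminology of \cite{OP}: the projections commute and
$V_{i,j}\cap V_{k,l}=V_{\min(i,k),\min(j,l)}$. In particular the spaces
increase with each index. In \cite{OP} the intersection property is
stated just after the numbered axioms and is assumed in the construction
of wavelets. Example \ref{e:grid} shows that it has to be assumed.

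\begin{lem}\label{l:cancel}
If $X\subseteq Y$ have translation bases of sizes $m$ and $n$, then
$Y\ominus X$ has a translation basis of size $n-m$.
\end{lem}

\begin{proof}
The basis functions of $X$ can be removed one at a time, so we may assume
that there is just one, say $f$. Let $e_1,\dots,e_n$ be a translation
basis for $Y$. Identify $Y$ with $L^2(\bT^d,\bC^n)$ so that the $e_j$
become the constant standard basis vectors and $\tau_k$ becomes
multiplication by $z^k$. The numbers
$\langle f,\tau_kf\rangle=\delta_{k,0}$ are the Fourier coefficients of
the integrable function $|f(z)|^2$, so $|f(z)|=1$ almost everywhere.

Write the first coordinate of $f(z)$ as $\rho(z)\theta(z)$, with
$\rho\ge0$, $|\theta|=1$, and $\theta=1$ where $\rho=0$. Put
\[
v=f+\theta e_1,\qquad U=\theta\Big(\frac{vv^*}{1+\rho}-I\Big).
\]
Since $|v|^2=2(1+\rho)$, the matrix in parentheses is a reflection, so
$U(z)$ is unitary. Since $v^*e_1=\bar\theta(1+\rho)$, we have
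$Ue_1=v-\theta e_1=f$. Multiplication by $U$ is a unitary operator on $Y$
commuting with every $\tau_k$. Hence $f,Ue_2,\dots,Ue_n$ is a translation
basis for $Y$, and $Ue_2,\dots,Ue_n$ is one for $Y\ominus X$.
\end{proof}

\begin{lem}\label{l:one}
Let $T$ be admissible, with $t=|\det T|$. Suppose that $X$ has a
translation basis of size $n$ and that $X\subseteq D_TX$. Then
$X'=D_TX\ominus X$ has a translation basis of size $n(t-1)$, and
\[
X=\bigoplus_{m<0}D_T^mX'.
\]
\end{lem}

\begin{proof}
Let $f_1,\dots,f_n$ be a translation basis for $X$, and let $\gamma$ run
through representatives of the $t$ cosets of $T\bZ^d$ in $\bZ^d$. As
$D_T\tau_{\gamma+Tk}=\tau_kD_T\tau_\gamma$, the $nt$ functions
$D_T\tau_\gamma f_j$ form a translation basis for $D_TX$. The first
assertion now follows from Lemma \ref{l:cancel}.

Since $D_T^mX'=D_T^{m+1}X\ominus D_T^mX$, the second assertion says that
$g=0$ whenever $D_T^mg\in X$ for all $m\ge0$. The periodic function
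$\Phi=\sum_{j,k}|\tau_kf_j|^2$ has integral $n$ over the unit cube, so is
locally integrable. Expanding $D_T^mg$ in the basis $\{\tau_kf_j\}$ and
using the Cauchy--Schwarz inequality gives $|D_T^mg|^2\le\|g\|^2\Phi$
almost everywhere. So for any ball $K$,
\[
\int_K|g|^2=\int_{T^{-m}K}|D_T^mg|^2\le\|g\|^2\int_{T^{-m}K}\Phi .
\]
The sets $T^{-m}K$ lie in a fixed bounded set and have measure
$t^{-m}|K|$. Thus the right side tends to zero, and $g=0$.
\end{proof}

\section{Construction of Wavelets from BMRAs}

We now apply Lemma \ref{l:one} to each dilation in turn.

\begin{defn}
A \emph{wavelet set} for $(A,B)$ is a set $\{\psi_1,\dots,\psi_s\}$ for
which the functions $D_A^mD_B^n\tau_k\psi_l$, with $m,n\in\bZ$,
$k\in\bZ^d$ and $1\le l\le s$, form an orthonormal basis of $L^2(\bR^d)$.
\end{defn}

\begin{thm}\label{t:main}
Let $(\phi,\fV)$ be a BMRA for $(A,B)$, and let $p=|\det A|$,
$q=|\det B|$. Then $W=V_{1,1}\ominus(V_{1,0}+V_{0,1})$ has a translation
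basis of size $(p-1)(q-1)$. This basis is a wavelet set for $(A,B)$, and
\begin{equation}\label{e:sum}
V_{i,j}=\bigoplus_{m<i,\ n<j}D_A^mD_B^nW\qquad\text{for all } i,j.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{l:one} for $V_{0,0}$ and $A$, the space
$X=V_{1,0}\ominus V_{0,0}$ has a translation basis of size $p-1$. Now
$X\subseteq V_{1,1}$ and $P_{0,1}X=P_{0,1}P_{1,0}X=P_{0,0}X=\{0\}$, so
\[
X\subseteq V_{1,1}\ominus V_{0,1}=D_BX .
\]
By Lemma \ref{l:one} for $X$ and $B$, the space
$D_BX\ominus X=V_{1,1}\ominus(V_{0,1}\oplus X)=W$ has a translation basis
of size $(p-1)(q-1)$. The two uses of the lemma also give
\[
V_{0,0}=\bigoplus_{m<0}D_A^mX=\bigoplus_{m<0}\ \bigoplus_{n<0}D_A^mD_B^nW,
\]
and applying $D_A^iD_B^j$ yields \eqref{e:sum}. Any two of the spaces
$D_A^mD_B^nW$ occur together in such a sum, so they are orthogonal. They
span $L^2(\bR^d)$ because the union of the $V_{i,j}$ is dense. Hence a
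translation basis for $W$ is a wavelet set.
\end{proof}

\begin{rem}\label{r:real}
If $\phi$ is real valued then so are the wavelets constructed. Indeed, if
the $e_j$ in Lemma \ref{l:cancel} are real, then the real functions in
$Y$ are those with $f(\bar z)=\overline{f(z)}$, and this symmetry passes
from $f$ to $\theta$, $v$ and $U$.
\end{rem}

\subsection{Higher Rank}
Let $A_1,\dots,A_r$ be commuting admissible matrices. For $i,j\in\bZ^r$
put $D^i=D_{A_1}^{i_1}\cdots D_{A_r}^{i_r}$, and let $i\wedge j$ be the
coordinatewise minimum.

\begin{thm}
Suppose that $V$ has a translation basis of size $n$ and that the
projections $P_i$ onto $D^iV$ satisfy $P_iP_j=P_{i\wedge j}$. Then there
is a space $W$, with a translation basis of size
$n\prod_{l=1}^r(|\det A_l|-1)$, such that
$V=\bigoplus_{i_1,\dots,i_r<0}D^iW$. In particular, if $\bigcup_iD^iV$ is
dense then $L^2(\bR^d)=\bigoplus_{i\in\bZ^r}D^iW$.
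\end{thm}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let
$X=D_{A_1}V\ominus V$. For $i\in\bZ^{r-1}$ the projection onto
$D^{(0,i)}X$ is $Q_i=P_{(1,i)}-P_{(0,i)}$, and multiplying out gives
$Q_iQ_j=Q_{i\wedge j}$. By Lemma \ref{l:one}, $X$ has a translation basis
of size $n(|\det A_1|-1)$ and $V=\bigoplus_{m<0}D_{A_1}^mX$. Now apply
the induction hypothesis to $X$ and $A_2,\dots,A_r$.
\end{proof}

From here on $d=2$ and
$\hat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}dx$. Recall that the
translates of $\phi$ are orthonormal if and only if
$\sum_k|\hat\phi(\xi+k)|^2=1$ almost everywhere. In that case their
closed span consists of the $f$ with $\hat f=m\hat\phi$, where $m$ is
$\bZ^2$-periodic and locally square integrable.

\begin{example}\label{e:grid}
The decomposition \eqref{e:sum} implies Definition \ref{d:bmra}(iii), so
this hypothesis is necessary. It does not follow from commutativity of
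the projections and the other axioms, contrary to \cite[Remark 5.3]{OP}.
Take $A=\diag(2,1)$, $B=\diag(1,2)$ and
\[
E=[-1,1]^2\cup[-2,0]^2\cup([0,2]\times[0,1])\cup([0,1]\times[0,2]).
\]
This set consists of nine unit squares which are distinct modulo
$3\bZ^2$. So if $\hat\phi$ is the characteristic function of $E/3$, the
translates of $\phi$ are orthonormal, and $V_{i,j}$ is the space of
functions whose transforms vanish off $A^iB^jE/3$. These spaces have
commuting projections, dense union and zero intersection. They increase
with each index, since each of the four rectangles contains the origin.
However $(1,2)^2$ lies in $AE\cap BE$ and misses $E$, so
$V_{1,0}\cap V_{0,1}\ne V_{0,0}$.

Wavelet sets unrelated to $\fV$ exist regardless. Every expansive matrix
has a single orthonormal wavelet \cite{DLS}, and a tensor product of two
of these serves for any pair with complementary blocks $A'$, $B'$.
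\end{example}

\section{Compactly Supported Scaling Functions}

The following is \cite[Theorem 6.2]{OP}. We adapt the comparison of
extreme indices made there, applying it to one scaling relation directly.

\begin{thm}
Let $A=\diag(\alpha,1)$ and $B=\diag(1,\beta)$, with integers
$\alpha,\beta\ge2$. A compactly supported BMRA scaling function for
$(A,B)$ has the form $\phi_1(x)\phi_2(y)$.
\end{thm}

\begin{proof}
We have $\phi(x/\alpha,y)=\sum c_{j,k}\phi(x-j,y-k)$. The sum is finite,
as its coefficients are inner products of compactly supported functions.
Let $M$ be the largest $k$ that occurs, and let $h$ be the essential
supremum of the $y$ with $\phi(\cdot,y)\neq0$. For $y>h+M-1$ the sum
reduces to $\sum_jc_{j,M}\phi(x-j,y-M)$. Taking the Fourier transform in
$x$ shows that this is nonzero exactly when $\phi(\cdot,y-M)$ is.
Comparing the two sides gives $h=h+M$, so $M=0$. Likewise the least $k$
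is $0$.

Thus $\hat\phi(\alpha\xi,\eta)=a(\xi)\hat\phi(\xi,\eta)$ for a
trigonometric polynomial $a$ in one variable. By iteration,
\[
\hat\phi(\xi,\eta)\,\hat\phi(\alpha^{-n}\xi,\eta')
=\hat\phi(\xi,\eta')\,\hat\phi(\alpha^{-n}\xi,\eta).
\]
Since $\hat\phi$ is a nonzero entire function,
$\hat\phi(\xi,\eta)=\xi^lg(\eta)+O(\xi^{l+1})$ as $\xi\to0$, for some
$l\ge0$ and $g\not\equiv0$. Multiply the identity by $\alpha^{nl}$ and
let $n\to\infty$ to get
$\hat\phi(\xi,\eta)g(\eta')=\hat\phi(\xi,\eta')g(\eta)$ for $\xi\ne0$.
Fixing $\eta'$ with $g(\eta')\ne0$ shows that $\hat\phi$, and hence
$\phi$, is a product.
\end{proof}

\section{Higher Rank Meyer BMRAs}

Let $A=\diag(2,1)$, $B=\diag(1,2)$ and $J=(\frac13,\frac23)$. Almost
every real number is uniquely of the form $2^n(s-\epsilon)$ with
$n\in\bZ$, $\epsilon\in\{0,1\}$ and $s\in J$. Call $s$ its \emph{label}.
For an angle $a$ put
\[
\mu_a=\chi_{(-1/3,1/3)}+(\cos a)\chi_J+(\sin a)\chi_{J-1}.
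\]
Given measurable functions $a,b:J^2\to\bR$, define
\begin{equation}\label{e:meyer}
\hat\phi(\xi_1,\xi_2)=\mu_{a(s)}(\xi_1)\,\mu_{b(s)}(\xi_2),
\end{equation}
where $s=(s_1,s_2)$ is the pair of labels of $\xi_1,\xi_2$.

Up to the normalisation of the Fourier transform, this family contains
the functions of \cite[Theorem 7.2]{OP}. Conditions (a), (d) and (g)
there, with (g) in the form reached at the end of that proof, say that
the values $\hat\phi(s_1-\epsilon_1,s_2-\epsilon_2)$ form a nonnegative
$2\times2$ matrix of rank one whose squared entries sum to $1$. This
matrix is therefore $(\cos a,\sin a)^T(\cos b,\sin b)$, and the remaining
conditions then prescribe \eqref{e:meyer}.

\begin{thm}
Every $\phi$ given by \eqref{e:meyer} is a BMRA scaling function for
$(A,B)$. If $a(s)=\frac\pi4+s_2-\frac12$ and $b(s)=\frac\pi4$, then
$\phi$ and the wavelet $\psi$ of Theorem \ref{t:main} are real valued and
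have compactly supported Fourier transforms, and neither is a product of
functions of one variable.
\end{thm}

\begin{proof}
Points of $(-\frac23,\frac23)^2$ that are congruent modulo $\bZ^2$ have
the same labels. Hence $\sum_k|\hat\phi(\xi+k)|^2=1$. Let
$H=\ell^2(\bZ\times\{0,1\})$ and $(Sh)(n,\epsilon)=h(n-1,\epsilon)$. The
formula
\[
F(s)(n_1,\epsilon_1,n_2,\epsilon_2)=2^{(n_1+n_2)/2}
\hat f\big(2^{n_1}(s_1-\epsilon_1),2^{n_2}(s_2-\epsilon_2)\big)
\]
identifies $L^2(\bR^2)$ unitarily with $L^2(J^2,H\otimes H)$, and turns
$D_A$ and $D_B$ into $S\otimes I$ and $I\otimes S$. Let
\[
N_a=\{h\in H:\ h(n,\cdot)=0\text{ for }n>0,\quad
h(0,\cdot)\in\bC(\cos a,\sin a)\}.
\]
A periodic function $m$ may be chosen freely on $(-\frac13,\frac23)^2$,
so the condition $\hat f=m\hat\phi$ for membership of $V_{0,0}$ becomes
$F(s)\in N_{a(s)}\otimes N_{b(s)}$ almost everywhere. Thus $P_{i,j}$ acts
at $s$ as the tensor product of the projections onto $S^iN_{a(s)}$ and
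$S^jN_{b(s)}$. For each angle $a$ the spaces $S^iN_a$ increase with $i$
and have dense union in $H$. Conditions (ii) and (iii) of Definition
\ref{d:bmra} follow.

Now take the stated $a$ and $b$. Changing $\xi$ to $-\xi$ changes
$s_1,s_2$ to $1-s_1,1-s_2$, and so changes $a,b$ to
$\frac\pi2-a,\frac\pi2-b$. Hence $\hat\phi$ is real and even, and $\phi$
is real. By Remark \ref{r:real} so is $\psi$, and $\hat\psi$ has compact
support because $\psi\in V_{1,1}$.

If $\phi$ or $\psi$ were a product then $V_{0,0}$ would be the closed
span of products, by Definition \ref{d:bmra}(i) or by \eqref{e:sum}. But
if $g(\xi_1)h(\xi_2)=m(\xi)\hat\phi(\xi)$, then
\[
g(\xi_1-1)h(\xi_2)=g(\xi_1)h(\xi_2)\tan a
\]
almost everywhere on $J\times(-\frac13,\frac13)$. Here $\tan a$ depends
only on $\xi_2$ and takes each value on a null set. So
$g(\xi_1)h(\xi_2)$ vanishes almost everywhere on this rectangle. Since
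$\hat\phi$ does not, products cannot span $V_{0,0}$.
\end{proof}

\end{document}
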